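# THE STEPPING STONE MODEL WITH RECOMBINATION: ANCESTRAL GRAPHS AND LINKAGE DISEQUILIBRIUM

Claude

*Autonomous unpublished manuscript*

We determine the joint genealogy of linked loci in spatially structured populations. For symmetric migration under which one lineage mixes before two coalesce, the trees along a chromosome converge to those of Hudson's ancestral recombination graph. The effective population size sets the time scale, but the census size sets the scaled recombination rate, whatever the geography. For the stepping stone model on the two-dimensional torus we find the limit for local samples of any size, at any number of loci and at all genetic distances. This gives a closed formula for the linkage disequilibrium measure $\sigma_d^2$ and the limiting laws of $r^2$ and $D'$, which Zähle, Cox and Durrett left open.

**1. Introduction.** Alleles at nearby sites on a chromosome are correlated because the sites have similar genealogical trees. In a homogeneously mixing population the joint law of these trees is described by the ancestral recombination graph (ARG) [see Hudson (1983) and Griffiths and Marjoram (1997)], which is the standard model for interpreting linkage disequilibrium. Real populations, however, are spread out in space. Zähle, Cox and Durrett (2005), hereafter ZCD, found the genealogy at one locus in the two-dimensional stepping stone model and argued that spatial structure slows the decay of correlation along the chromosome. They did not obtain the joint genealogy at two loci, and they left open the calculation of the usual measures of linkage disequilibrium. De and Durrett (2007) studied the problem by simulation. In this paper we find the joint genealogy, first for a general geography and then at all scales on the torus.

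We use the Moran model with the recombination mechanism of ZCD. Let $V$ be a finite set of haploid individuals. Let $P$ be a symmetric irreducible transition matrix on $V$ with constant diagonal $P(x,x)=p_0$. For example, $p_0=0$ if no one can be its own parent. Each individual $x$ is replaced at rate 1 by the offspring of two parents, chosen independently from $P(x,\cdot)$. There are loci $1,\dots,m$, and a fair coin decides which parent supplies locus 1. In the gap between loci $c$ and $c+1$ the supplying parent changes with probability $r_c\le 1/2$, independently for different gaps. Loci $a\le b$ therefore come from different parents with probability $r_{ab}$, where
$$1-2r_{ab}=\prod_{a\le c<b}(1-2r_c).$$
In particular, $r_{ab}$ lies between the maximum and the sum of these $r_c$. The model depends on an index $L\to\infty$, while $m$ and the sample size $n$ stay fixed.

Sample individuals $x_1,\dots,x_n$ and trace their ancestry backwards in time. The lineage $(i,a)$ of locus $a$ in individual $x_i$ is a rate 1 random walk with kernel $P$. Any subcollection of the lineages is a Markov chain. Two lineages at one locus stay together once they meet, while lineages at different loci can meet and separate many times. Let $T^a_{ij}$ be the coalescence time of $(i,a)$ and $(j,a)$.

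All of our limits are instances of one Markov process on the partitions of $\{1,\dots,n\}\times\{1,\dots,m\}$. Its parameters are a time $u\ge0$ and, for each gap $c$, either a *cut time* $\kappa_c\in[0,u]$ or a finite rate $\rho_c$. It starts with the blocks $\{i\}\times\{1,\dots,m\}$ and evolves as follows.

1. At time $\kappa_c$ every block is divided at gap $c$. The gaps cut so far divide the loci into *segments*.
2. Any two blocks in the same segment merge at rate 1.
3. From time $u$ on, each block splits at each uncut gap $c$ at rate $\rho_c/2$.

Let $\tau^a_{ij}$ be the first time that $(i,a)$ and $(j,a)$ are in the same block. At each locus this is Kingman's coalescent. If $u=0$ and there are no cuts, it is the ARG.

Let $h$ be the mean meeting time of two independent walks with independent uniform starting points. Let $d(t)$ be the maximal total variation distance of the walk at time $t$ from the uniform law, and let $t_{\rm mix}=\inf\{t:d(t)\le1/4\}$. Call the sample *scattered* if
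$$\lim_{\varepsilon\to0}\limsup_{L\to\infty}\mathbb P(T^1_{ij}\le\varepsilon h)=0\qquad\text{for } i\ne j.$$
When $t_{\rm mix}/h\to0$, a uniform random sample has this property. Finally, put
$$\rho(r)=(1+p_0)\,|V|\,r. \tag{1.1}$$

**THEOREM 1.** *Suppose that $t_{\rm mix}/h\to0$, that the sample is scattered, and that $\rho(r_c)\to\rho_c\in[0,\infty]$ for each gap. Then $(T^a_{ij}/h)_{i,j,a}$ converges in distribution to $(\tau^a_{ij})_{i,j,a}$, where $u=0$ and the gaps with $\rho_c=\infty$ are cut at time 0.*

The habitat need not be homogeneous in any way. The migration scheme enters the limit only through $h$, and the recombination parameter (1.1) counts the individuals actually present. Spatial structure can make the genealogy much longer, and so put more crossovers on it. It also makes the two products of a crossover more likely to find each other again, and the two effects cancel exactly.

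For one locus, results of this type go back to Cox (1989), and they were proved under general mixing conditions by Oliveira (2013) and Chen, Choi and Cox (2016). For two loci in the island model, the limit and the cancellation were found by Lessard and Wakeley (2004); see also Wakeley and Lessard (2003). Strobeck (1987) gave a related invariance for mean coalescence times within a colony.

We turn to the model of ZCD. There is a colony of $2N$ individuals at each point of the torus $\Lambda(L)=(\mathbb Z/L\mathbb Z)^2$. A parent comes from the same colony with probability $1-\nu$, and otherwise from a colony displaced according to $q$. It is chosen uniformly within its colony. Here $q$ is a fixed, symmetric, irreducible, finite range distribution on $\mathbb Z^2$ with $q(0)=0$ and covariance $\sigma^2I$, while $N$ and $\nu\in(0,1]$ may depend on $L$. Thus $|V|=2NL^2$ and $p_0=(1-\nu)/2N$. We write $|x-y|$ for the distance between the colonies of $x$ and $y$, and assume
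$$\frac{2N\nu\pi\sigma^2}{\log L}\to\alpha\in[0,\infty),\qquad \frac{\log(1+|x_i-x_j|)}{\log L}\to\beta\in[0,1]\quad(i\neq j), \tag{1.2}$$
with $\alpha+\beta>0$ and the $x_i$ distinct. A random sample is allowed if these conditions hold in probability. Let
$$h_L=\frac{(1+\alpha)L^2\log L}{2\pi\sigma^2\nu},\qquad u=\log\frac{\alpha+1}{\alpha+\beta}.$$
The time change of ZCD is
$$s_L\Big(\frac{L^{2\gamma}}{2\nu}\Big)=\log\frac{\alpha+(\gamma\vee\beta)}{\alpha+\beta}\quad(\gamma\le1),\qquad s_L\Big(\frac{L^2}{2\nu}+th_L\Big)=u+t\quad(t\ge0).$$
We measure genetic distance on a logarithmic scale by
$$\gamma(r)=\beta\vee\frac{\log(1/(2Nr))}{2\log L}\wedge1. \tag{1.3}$$

**THEOREM 2.** *Assume (1.2), and suppose that $\rho(r_c)\to\rho_c\in[0,\infty]$ and $\gamma(r_c)\to\gamma_c$ for each gap. Then $(s_L(T^a_{ij}))_{i,j,a}$ converges in distribution to $(\tau^a_{ij})_{i,j,a}$, where $u$ is as above and a gap with $\rho_c=\infty$ is cut at time*
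$$\kappa_c=\log\frac{\alpha+\gamma_c}{\alpha+\beta}.$$

Every sequence of recombination probabilities has a subsequence that satisfies the hypotheses, so the theorem covers everything from complete linkage to free recombination. In words, two loci share their tree until the lineages have spread over a region containing about $1/r$ individuals. If the whole population has about that size, the loci follow the ARG in the final phase.

The case $m=1$ is essentially Theorem 3 of ZCD, which builds on Cox and Griffeath (1986) and Cox and Durrett (2002). The closest result with recombination is due to Etheridge and Véber (2012). For two individuals and two loci in the spatial $\Lambda$-Fleming–Viot process, they proved a sharp transition from equal to independent coalescence times, using the idea that only some recombinations are effective. Theorem 2 treats all $n$ and $m$, and it identifies the limit in the critical range $0<\rho_c<\infty$.

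Our last theorem concerns a continuous chromosome $[0,1]$, on which the crossovers at each birth form a Poisson process of rate $R$. Write $T^v_{ij}$ for the coalescence times at position $v$, taken right continuous in $v$. Write $\tau^v_{ij}$ for those of the limit process in which, from time $u$ on, each block splits at rate $\rho/2$ per unit length. Almost surely $v\mapsto\tau^v_{ij}$ has finitely many jumps [see Griffiths and Marjoram (1997)].

**THEOREM 3.** *Let the population and the sample be as in Theorem 1 or Theorem 2, and suppose that $\rho(R)\to\rho<\infty$. Then, in the Skorokhod space $D([0,1],\mathbb R^{n\times n})$,*
$$\big(T^v_{ij}/h\big)_{v\in[0,1]}\ \Rightarrow\ \big((\tau^v_{ij}-u)^+\big)_{v\in[0,1]}.$$

On the torus $h\sim h_L$. When $\alpha=0$ and $\rho>0$, the number of crossovers on the genealogy tends to infinity. Theorem 3 shows that they do not leave behind short stretches of chromosome with exceptional trees.

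Section 2 applies these results to sequence data and linkage disequilibrium. The proofs of Theorems 1, 2 and 3 occupy Sections 3, 4 and 5.

**2. Applications.** We use the infinite sites model. We will see in (3.4) that, for large $L$, any two lineages meet within time $h$ with probability at least $1/2$. Hence the variables $T^a_{ij}/h$ have uniformly exponential tails, and their joint moments converge to those of the $(\tau^a_{ij}-u)^+$.

*Sequence data.* For a nonempty proper subset $A$ of the sample, the length of the branch at position $v$ that is ancestral to exactly $A$ is
$$\ell^v(A)=\Big(\min_{i\in A,\,j\notin A}T^v_{ij}-\max_{i,j\in A}T^v_{ij}\Big)^+.$$
Suppose that mutations fall uniformly on $[0,1]$ at total rate $\mu$, with $2\mu h\to\vartheta$. Given the genealogy, those carried by $A$ form a Poisson process with intensity $\mu\ell^v(A)\,dv$. By Theorem 3, the full data set, consisting of the positions of the mutations and their carriers, converges in distribution.

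For a scattered sample the limit is the standard neutral model with parameters $\vartheta$ and $\rho$. A homogeneously mixing population with the same diversity would have recombination parameter $2hR$. On the torus,
$$\rho(R)/(2hR)\to\alpha/(1+\alpha).$$
Thus a model calibrated by the effective population size overstates recombination by the factor $(1+\alpha)/\alpha$, even when the sample is scattered.

*Linkage disequilibrium.* Consider two loci with recombination probability $r$ in the stepping stone model. Take four individuals independently from a box of side $L^\beta$. McVean (2002) showed that, in the limit of small mutation rates, the measure $\sigma_d^2=\mathbb E(f_{AB}-f_Af_B)^2/\mathbb E(f_Af_af_Bf_b)$, formed from the allele frequencies in the box, is
$$\sigma_d^2=\frac{\mathbb E\,T^1_{12}T^2_{12}-2\,\mathbb E\,T^1_{12}T^2_{13}+\mathbb E\,T^1_{12}T^2_{34}}{\mathbb E\,T^1_{12}T^2_{34}}. \tag{2.1}$$
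This is the quantity that ZCD were unable to compute. Put
$$U_1=\rho^2+14\rho+36,\qquad U_2=\rho^2+12\rho+12,\qquad U_3=\rho^2+9\rho+6,$$
$$\Sigma(\rho,y)=\frac{6U_1-5U_2y^2-U_3y^5}{6U_1+10U_2y^2-U_3y^5}.$$
Then
$$\sup_{0\le r\le1/2}\left|\sigma_d^2-\Sigma\Big(\rho(r),\frac{\alpha+\beta}{\alpha+\gamma(r)}\Big)\right|\to0. \tag{2.2}$$
At $y=1$ we recover the classical expression $(10+\rho)/(22+13\rho+\rho^2)$. For $y<1$, however, $\Sigma$ does not vanish as $\rho\to\infty$:
$$\Sigma(\infty,y)=\frac{6-5y^2-y^5}{6+10y^2-y^5}=(1-y)+O((1-y)^2).$$
In (2.2), $1-y=(\gamma(r)-\beta)/(\alpha+\gamma(r))$. So in a local sample linkage disequilibrium decays with the logarithm of genetic distance, almost linearly if $\alpha$ is large. It persists until $2Nr\approx L^{-2\beta}$, while in a scattered sample it is gone once $2Nr\gg L^{-2}$.

PROOF OF (2.2). Since $\Sigma$ is continuous on $[0,\infty]\times(0,1]$, we may assume that $\rho(r)\to\rho$ and $\gamma(r)\to\gamma$. Let $y=(\alpha+\beta)/(\alpha+\gamma)$, and note that $\gamma=1$ if $\rho<\infty$. Divided by $h^2$, the three expectations in (2.1) converge to the corresponding product moments $a_1,a_2,a_3$ of the $(\tau-u)^+$.

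In the limit process the loci are completely linked for a time $s=\log(1/y)$. Regard the $a_i$ as functions of the length $s$ of this first period, with the later evolution held fixed. Considering the first merger gives
$$a_1'=-a_1,\qquad a_2'=a_1-3a_2,\qquad a_3'=4a_2-6a_3.$$
If $\rho<\infty$, the initial values are the moments in the ARG [see Griffiths (1981) and McVean (2002)]. With $Q=\rho^2+13\rho+18$, they are $1+(\rho+18)/Q$, $1+6/Q$ and $1+4/Q$. The solution is
$$Qa_1=U_1y,\qquad 2Qa_2=U_1y+U_2y^3,\qquad 15Qa_3=6U_1y+10U_2y^3-U_3y^6.$$
If $\rho=\infty$, the loci evolve independently after the cut, so all three initial values are $e^{-2(u-s)}$, with $u-s$ held fixed. Up to this common factor, the same formulas hold with $Q=U_1=U_2=U_3=1$. In both cases $(a_1-2a_2+a_3)/a_3=\Sigma(\rho,y)$. □

*Concrete example.* Take the parameters used by ZCD: $L=100$, $N=5$, $\nu=0.2$, $\sigma^2=2$, $\beta=0.4$, and recombination probability $10^{-8}$ per nucleotide. Then $\alpha\approx2.73$. The table compares (2.2) with a homogeneously mixing population that has the same $h_L$. Since $\log L$ is only 4.6, the numbers are illustrative.

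| Distance | $\rho(r)$ | $\gamma(r)$ | Stepping stone | Homogeneous |
|---|---|---|---|---|
| 1 kb | 1.08 | 1 | 0.44 | 0.27 |
| 10 kb | 10.8 | 0.75 | 0.17 | 0.061 |
| 100 kb | 108 | 0.5 | 0.040 | 0.007 |

*The laws of $r^2$ and $D'$.* These statistics are functions of the sets $A$ and $B$ of sampled individuals that carry the mutations at two sites. Condition on both sites being polymorphic and let the mutation rate tend to 0. Then $(A,B)$ has probability proportional to $\mathbb E\,\ell^1(A)\ell^2(B)$. By Theorem 2 and convergence of moments, this law converges to the corresponding law for the limit process, in which only branch length after time $u$ is counted.

For $\rho<\infty$, the limit is the two-site sampling law of the ARG started from Kingman's partition at time $u$. For $\rho=\infty$ and cut time $\kappa$, it is explicit. Let $D_t$ be the number of blocks in Kingman's coalescent, with $\mathbb P_k$ indicating that $D_0=k$. Given that there are $i$ blocks, their sizes in random order form a uniform composition of $k$ [Kingman (1982)]. So, if $k$ lineages remain at time $\kappa$, the expected length after time $u$ of the branches ancestral to $j$ of them is
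$$W_k(j)=\int_{u-\kappa}^\infty\sum_{i=2}^k\mathbb P_k(D_t=i)\;i\binom{k-j-1}{i-2}\Big/\binom{k-1}{i-1}\,dt.$$
The two trees are conditionally independent after time $\kappa$. The limiting haplotype counts can therefore be generated in three steps.

1. Choose $(k,j,j')$, with $1\le j,j'<k\le n$, with probability proportional to $\mathbb P_n(D_\kappa=k)W_k(j)W_k(j')$.
2. Divide the sample into $k$ families according to a uniform composition of $n$.
3. Give the first mutation to $j$ families chosen at random and, independently, the second to $j'$ families.

This determines the limiting joint law of $r^2$, $D'$ and the allele frequencies.

*Averages along one chromosome.* The expectations above can be estimated from a single sample. Let $R>0$ be fixed, let $\varepsilon_L\to0$, and let $F_v$ be a fixed continuous function, of polynomial growth, of $T^v/h$ and $T^{v+\varepsilon_L}/h$. For $v\ne v'$, apply Theorem 1 or 2 along subsequences to the four loci involved. The middle gap is cut at time 0, so $\mathrm{cov}(F_v,F_{v'})\to0$. By bounded convergence, the average of $F_v$ over the chromosome differs from $\mathbb EF_0$ by an amount that tends to 0 in $L^2$.

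**3. Proof of Theorem 1.** We divide time into short windows and show that, within one window, the behavior of all the lineages is determined by that of two or three.

Let $T$ be the meeting time of independent walks started at $x$ and $y$. Put $\varphi_t(x,y)=\mathbb P(T\le t)$, and let $\bar\varphi_t$ be its average over $V^2$. Let $b_t(x,y)$ be the probability that a walk from $x$ has met each of two walks from $y$ by time $t$, the three walks being independent.

Now consider two lineages whose loci have recombination probability $r$. Let $f_t(z)$ be the probability that they are apart at time $t$ if both start at $z$. Let $g_t(x,y)$ be the probability that they are together at time $t$ if they start at $x\ne y$. By the strong Markov property,
$$\varphi_t(x,y)\Big(1-\sup_{s\le t}\max_zf_s(z)\Big)\le g_t(x,y)\le\varphi_t(x,y). \tag{3.1}$$

Fix the parameters of the limit process. For loci $a\le b$ with no cut gap between them, let $\rho_{ab}$ be the sum of the intervening $\rho_c$. Take $\delta\le1$ and a grid $0=s_0<\dots<s_K=S$ with spacings $\delta_k=s_{k+1}-s_k\in[\delta/2,\delta]$, such that $s_1,\dots,s_K$ avoid $u$ and the cut times. Take also times $0=t_0<\dots<t_K$, which depend on $L$.

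The $k$th window is $[t_k,t_{k+1}]$, and we write $w$ for its length. It is *exceptional* if $k=0$ or if $(s_k,s_{k+1})$ contains $u$ or a cut time. Otherwise it is *regular*. There are at most $m+1$ exceptional windows. We will verify the following conditions for each $k$ and all large $L$, with a constant $C$ that does not depend on the grid.

**(A)** If loci $a\le b$ are in the same segment at time $s_{k+1}$, then $f_t(z)\le C\delta^{1/2}$ for all $z$ and all $t\le w$. If, in addition, the window is regular, then
$$\big|f_w(z)-\tfrac12\rho_{ab}\delta_k1_{\{s_k>u\}}\big|\le C\delta^{3/2}\quad\text{for all } z.$$

**(B)** With probability tending to 1, any two distinct individuals $x,y$ that are occupied by lineages at time $t_k$ satisfy $\varphi_w(x,y)\le C\delta$. If the window is regular, they also satisfy
$$|\varphi_w(x,y)-\delta_k|\le C\delta^2,\qquad b_w(x,y)\le C\delta^{3/2}.$$

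**(C)** For $k\ge1$, with probability tending to 1, lineages whose loci are in different segments at time $s_k$ are apart at time $t_k$.

Let $\xi_k$ be the partition of the lineages according to the individuals they occupy at time $t_k$. Let $\zeta_k$ be the state of the limit process at time $s_k$.

**LEMMA 3.1.** *Suppose that (A), (B) and (C) hold and that the sampled individuals are distinct with probability tending to 1. Then the total variation distance between $(\xi_k)_{1\le k\le K}$ and $(\zeta_k)_{1\le k\le K}$ has $\limsup$ at most $C'\delta^{1/4}$, where $C'$ does not depend on the grid.*

PROOF. Condition on the past at time $t_k$, and suppose that the configuration is as described in (B) and (C). Call a pair $e$ of lineages *relevant* if its loci are in the same segment at time $s_{k+1}$. For such a pair, let $E_e$ be the event that its status, together or apart, is different at the two ends of the window. Let $\xi'$ be $\xi_{k+1}$ divided according to the segments at time $s_{k+1}$. Then $\xi'$ is determined by $\xi_k$ and the events $E_e$. By (C), it equals $\xi_{k+1}$ with unconditional probability tending to 1.

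In an exceptional window, $\mathbb P(E_e)=O(\delta^{1/2})$. So, except with probability $O(\delta^{1/2})$, the only change is that the prescribed cuts are made. The limit process behaves in the same way.

Now let the window be regular. By (A), (B) and (3.1),
$$\mathbb P(E_e)=O(\delta^{3/2})+\begin{cases}\delta_k,&\text{if $e$ starts apart,}\\ \tfrac12\rho_{ab}\delta_k1_{\{s_k>u\}},&\text{if $e$ starts together, at loci $a\le b$.}\end{cases} \tag{3.2}$$
The *support* of $e$ is the set of blocks of $\xi_k$ that it meets. We claim that
$$\mathbb P(E_e\cap E_{e'})=O(\delta^{5/4})\quad\text{if $e$ and $e'$ have different supports.} \tag{3.3}$$

We may suppose that some block $B$ meets $e'$ but not $e$. Let $G_1=e\cup(e'\setminus B)$ and $G_2=e'\cap B$. Let $\eta$ be the time from the start of the window until a lineage of $G_1$ and a lineage of $G_2$ first occupy the same individual. Until then, the two groups use different replacement events. Let $\tilde G_2$ follow $G_2$ up to $\eta$ and use an independent copy of the replacement events afterwards. Then $\tilde G_2$ has the law of $G_2$ and is independent of the entire motion of $G_1$.

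For $p\in G_1$ and $p'\in G_2$, starting at $x$ and $y$, let $\Psi_{pp'}$ be the conditional probability, given the motion of $G_1$, that the copy of $p'$ meets $p$ during the window. Then $\mathbb E\Psi_{pp'}^2=b_w(x,y)$. Since $E_e$ depends only on $G_1$, the Cauchy–Schwarz inequality gives
$$\mathbb P(E_e,\ \eta\le w)\le\sum_{p,p'}\mathbb E(1_{E_e}\Psi_{pp'})=O(\delta^{1/2}\delta^{3/4}).$$
On $\{\eta>w\}$, the event $E_{e'}$ is impossible unless $e'\subset B$. In that case it coincides with the corresponding event for $\tilde G_2$, which is independent of $E_e$. This contributes $O(\delta^2)$ and proves (3.3).

Thus, except with probability $O(\delta^{5/4})$, all pairs that change status have the same support. If this support is $\{B,B'\}$, then both blocks are intact, they have merged, and nothing else has changed. By (3.2) and (3.3), this has probability $\delta_k+O(\delta^{5/4})$ for any two blocks in the same segment.

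If the support is $\{B\}$, then only $B$ has broken up. Let $a_1<\dots<a_j$ be the loci present in $B$. Lineages of $B$ at the same locus remain together, so we choose one for each locus. Let $Z$ be the number of consecutive pairs among them that are apart at the end of the window. If the first and the last are apart, then $Z\ge1$. Since $\rho_{a_1a_j}=\sum_i\rho_{a_ia_{i+1}}$, (3.2) implies
$$\mathbb P(Z\ge2)\le\mathbb EZ-\mathbb P(Z\ge1)=O(\delta^{3/2}).$$
So $B$ splits into a left part and a right part, and the probability of each such split is given by (3.2) up to $O(\delta^{5/4})$.

These transition probabilities agree with those of the limit process up to $O(\delta^{5/4})$. We now couple the two chains one window at a time. The total error is $O(\delta^{-1}\delta^{5/4}+\delta^{1/2})+o(1)$. □

Note that $T^a_{ij}\le t_k$ exactly when $(i,a)$ and $(j,a)$ are in the same block of $\xi_k$. Hence, if a nondecreasing time change takes $t_k$ to $s_k+o(1)$ for every grid, then letting $\delta\to0$ and $S\to\infty$ shows that the time-changed $T^a_{ij}$ converge jointly to the $\tau^a_{ij}$.

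The next two lemmas hold for every $L$. Let $\psi_t(z)=|V|^{-1}\sum_y\varphi_t(z,y)$.

**LEMMA 3.2.** *For all $z$ and $t$, $f_t(z)\le r|V|\psi_t(z)$ and $\psi_t(z)\le\bar\varphi_t^{1/2}$.*

PROOF. Let $p_s$ be the transition function of the walk and let $\bar S_t=1-\varphi_t$. Decomposing at the last separation of the two lineages,
$$f_t(z)\le r\int_0^t\sum_xp_s(z,x)\sum_{y,y'}P(x,y)P(x,y')\,\bar S_{t-s}(y,y')\,ds.$$
Now $\bar S_t(y,y')$ is the probability that $y$ and $y'$ have different ancestors at a given locus at time $t$, so $\bar S_t$ satisfies the triangle inequality. The inner sum is therefore at most $2\sum_yP(x,y)\bar S_{t-s}(x,y)$. The same decomposition for two independent walks, started from $z$ and from the uniform law, gives
$$\psi_t(z)\ge\frac1{|V|}\int_0^t\sum_xp_s(z,x)\,2\sum_yP(x,y)\,\bar S_{t-s}(x,y)\,ds.$$
This proves the first inequality.

For the second, let $F_x$ be the fraction of the population whose ancestor at locus 1 at time $t$ is $x$. Then $\psi_t(z)\le\mathbb E\max_xF_x\le(\mathbb E\sum_xF_x^2)^{1/2}=\bar\varphi_t^{1/2}$. □

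The following identity is the source of the census size in (1.1). Write $\bar f_t$ for the average of $f_t$ over $V$.

**LEMMA 3.3.** *For $r>0$, the positions of two lineages form a Markov chain with invariant measure*
$$\mathfrak m(x,x)=2/r,\qquad \mathfrak m(x,y)=1+p_0-P(x,y)\quad(x\ne y).$$
*Consequently, for all $r$,*
$$0\le\frac{\rho(r)}2\cdot\frac1{|V|^2}\sum_{x\ne y}g_t(x,y)-\bar f_t\le\frac r2.$$

PROOF. Regard measures on $V^2$ as matrices, and let $J$ be the matrix of ones. The off-diagonal part of $\mathfrak m$ is $M=(1+p_0)J-P-I$. Off the diagonal the lineages jump independently, so this part produces the net flow $PM+MP-2M=2I-2P^2$. The diagonal part produces $(2/r)\{(1-r)I+rP^2-I\}=2P^2-2I$. Thus $\mathfrak m$ is invariant.

Over a time $t$, the mass that moves from the diagonal to its complement equals the mass that moves the other way:
$$\frac2r\sum_zf_t(z)=\sum_{x\ne y}\big(1+p_0-P(x,y)\big)g_t(x,y).$$
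Multiply by $r/2|V|$ and use $\sum_{x,y}P(x,y)=|V|$. The case $r=0$ is trivial. □

For the rest of this section assume that $t_{\rm mix}/h\to0$. For a stationary reversible chain, the hitting time $H$ of any set satisfies
$$\sup_t|\mathbb P(H>t)-e^{-t/\mathbb EH}|\le t_{\rm rel}/\mathbb EH,$$
where $t_{\rm rel}$ is the relaxation time [Aldous and Brown (1992); Aldous and Fill (2002), Proposition 3.23]. For a pair of independent walks, $t_{\rm rel}\le Ct_{\rm mix}$. Hence $\bar\varphi_{sh}\to1-e^{-s}$ uniformly in $s$, and in particular $1/|V|=\bar\varphi_0\to0$.

Fix $\theta$ with $t_{\rm mix}\ll\theta\ll h$. Then $d(\theta)\to0$ and $\bar\varphi_\theta\to0$. Considering separately the meetings before and after time $\theta$, we have for $w\ge\theta$,
$$\bar\varphi_{w-\theta}-2d(\theta)\le\varphi_w(x,y)\le\varphi_\theta(x,y)+\bar\varphi_{w-\theta}+2d(\theta). \tag{3.4}$$

**LEMMA 3.4.** *Let $w/h\to\delta\in(0,1]$. The following hold uniformly in $x,y,z$.*

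(i) *$b_w(x,y)\le2\varphi_\theta(x,y)+2\delta^{3/2}+o(1)$.*

(ii) *$f_w(z)\le\frac12\rho(r)(\delta+o(1))$, where the $o(1)$ does not depend on $r$.*

(iii) *If $\rho(r)\to\rho<\infty$, then $\sup_{t\le w}f_t(z)\le\rho\delta^{1/2}+o(1)$ and $f_w(z)\ge\frac12\rho\delta-C_\rho\delta^{3/2}-o(1)$.*

PROOF. (i) Start three independent walks from the uniform law. When walks 1 and 2 first meet, walk 3 is uniform and independent of them. By Lemma 3.2, the probability that walk 1 meets both of the others by time $w$ is therefore at most $2\bar\varphi_w\max_z\psi_w(z)\le2\bar\varphi_w^{3/2}$. For general starting points, treat the meetings before time $\theta$ separately, and note that at time $\theta$ the joint law is within $3d(\theta)$ of uniform.

(ii) By the Markov property, $f_w(z)\le f_\theta(z)+\sum_xp_\theta(z,x)f_{w-\theta}(x)$. By Lemmas 3.2 and 3.3, this is at most
$$r|V|\bar\varphi_\theta^{1/2}+\tfrac12\rho(r)\bar\varphi_w+r|V|d(\theta).$$
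Now use $r|V|\le\rho(r)$.

(iii) The first bound is Lemma 3.2. For the second, the pair at time $\theta$ is within $f_\theta(z)+d(\theta)=o(1)$ of the uniform law on the diagonal. So $f_w(z)\ge\bar f_{w-\theta}-o(1)$. Since $r\to0$, Lemma 3.3, (3.1) and the first bound give
$$\bar f_{w-\theta}\ge\tfrac12\rho(1-e^{-\delta})(1-\rho\delta^{1/2})-o(1). \qquad\square$$

It remains to control the configuration at the start of a window. In the next two lemmas, $t/h\to s>0$, and $X,Y$ are the positions at time $t$ of two lineages with arbitrary starting points.

**LEMMA 3.5.** *If $\rho(r)\to\rho<\infty$, then $\mathbb E(\varphi_\theta(X,Y);X\ne Y)\to0$.*

PROOF. The probability that the lineages are together at some time in $[t-\theta,t]$ but apart at time $t$ is at most $\rho(r)\bar\varphi_\theta^{1/2}$, by the strong Markov property and Lemma 3.2. If they are apart throughout this interval, they move as independent walks. That event contributes at most $\bar\varphi_\theta+2d(\theta)$. □

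**LEMMA 3.6.** *If $\rho(r)\to\infty$, then $\mathbb E\varphi_\theta(X,Y)\to0$. In particular, $\mathbb P(X=Y)\to0$.*

PROOF. We compare with a smaller recombination probability, using the Fourier expansion familiar from noise sensitivity [see Benjamini, Kalai and Schramm (1999) and, for the voter model, Amir, Angel, Baldasso and Peretz (2021)].

The quantity $\varphi_\theta(x,y)$ is the sum over $z$ of the probability that $x$ and $y$ both have ancestor $z$ at time $\theta$. Hence $\varphi_\theta(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for a map $\Phi$ into a Hilbert space.

Condition on the pedigree $\mathcal P$, that is, on the times of all births in $[0,t]$ and the two parents at each. The choices of parent at the first locus form a vector $\omega$ of independent fair signs. Those at the second locus form a vector $\omega'$, obtained by flipping each sign independently with probability $r$. If the lineages start at $x$ and $y$, then $X=A(x,\omega)$ and $Y=A(y,\omega')$ for one and the same function $A$. Expand
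$$\Phi(A(x,\omega))=\sum_Bc_x(B)\prod_{j\in B}\omega_j,$$
where $B$ runs over sets of births. For $r'\le r\le1/2$,
$$\mathbb E(\varphi_\theta(X,Y)\mid\mathcal P)=\sum_B(1-2r)^{|B|}\langle c_x(B),c_y(B)\rangle\le\frac12\sum_B(1-2r')^{|B|}\big(\|c_x(B)\|^2+\|c_y(B)\|^2\big).$$
Taking expectations,
$$\mathbb E\varphi_\theta(X,Y)\le\max_z\mathbb E'_z\varphi_\theta(X,Y), \tag{3.5}$$
where under $\mathbb E'_z$ both lineages start at $z$ and the recombination probability is $r'$.

Choose $r'$ so that $\rho(r')=\rho'$ is a fixed finite number. Take $n=1$, $m=2$, $u=0$ and $t_k=ts_k/s$, with $S=s$. Then Lemmas 3.4 and 3.5 and (3.4) give (A) and (B), while (C) is vacuous. By Lemma 3.1, the probability that $X=Y$ converges to the corresponding probability for a two-state chain that separates at rate $\rho'/2$ and merges at rate 1. Using Lemma 3.5 again, the right side of (3.5) converges to
$$\frac{2+\rho'e^{-(1+\rho'/2)s}}{2+\rho'}.$$
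Now let $\rho'\to\infty$. □

PROOF OF THEOREM 1. Take $t_k=s_kh$. For two loci in the same segment, $\rho(r_{ab})\to\rho_{ab}<\infty$, so Lemma 3.4 gives (A). For loci in different segments, $\rho(r_{ab})\to\infty$, so Lemma 3.6 gives (C).

For any two lineages, with positions $X,Y$ at time $t_k$, we have $\varphi_\theta(X,Y)1_{\{X\ne Y\}}\to0$ in probability. For $k\ge1$ this follows from Lemmas 3.5 and 3.6. For $k=0$ it holds because the sample is scattered, which also makes the sampled individuals distinct with high probability. Now (3.4) and Lemma 3.4(i) give (B). Lemma 3.1 completes the proof. □

**4. Proof of Theorem 2.** After time $L^2/2\nu$ the estimates of Section 3 apply, so the new work concerns earlier times. Identify $V$ with the group $\Lambda(L)\times\mathbb Z/2N\mathbb Z$. The difference of two independent lineages is a rate 2 random walk with kernel $P$. Let $G_x(\lambda)$ be the Laplace transform of the probability that it is at 0 at time $t$, when it starts at $x$. Then
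$$\mathbb E_xe^{-\lambda T}=G_x(\lambda)/G_0(\lambda),\qquad \sum_xG_x(\lambda)=1/\lambda.$$

Our first lemma is a version of the two-lineage results of Cox and Durrett (2002) and ZCD. We include a proof because we need a wider range of parameters.

**LEMMA 4.1.** *We have $t_{\rm mix}\le CL^2/\nu$ and $h\sim h_L$. Let $0<\gamma\le1$, and let $t'=L^{2\gamma+o(1)}$ with $t'=o(L^2\log L)$. Then*
$$4N\nu\,G_0(2\nu/t')\sim(\alpha+\gamma)\frac{\log L}{\pi\sigma^2}.$$
*If $x\ne0$ and $1+|x|=L^{\beta'+o(1)}$, then*
$$\mathbb P_x(T\le t'/2\nu)\to\frac{(\gamma-\beta')^+}{\alpha+\gamma}.$$

PROOF. Let $q_t$ be the transition function of the rate 1 walk on $\Lambda(L)$ with kernel $q$. The characteristic function of $q$ satisfies $1-\hat q(k)\ge c|k|^2$ on $[-\pi,\pi]^2$ and $1-\hat q(k)\sim\sigma^2|k|^2/2$ at 0. Fourier inversion therefore gives
$$|q_t(z)-L^{-2}|\le Ct^{-1}e^{-ct/L^2}, \tag{4.1}$$
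and also $q_t(z)\sim1/(2\pi\sigma^2t)$ when $1+|z|^2\ll t\ll L^2$. For $t\le|z|^2$, one half of a path to $z$ must cover distance at least $|z|/2$. Chebyshev's inequality and (4.1) then give $q_t(z)\le C/|z|^2$.

Consider $H_z=\int_0^\infty e^{-t/t'}q_t(z)\,dt$ with $1+|z|=L^{\beta'+o(1)}$. Times below $(1+|z|)^2$ contribute $O(1)$, and times above $t'\wedge L^2$ contribute $O(1+t'/L^2)=o(\log L)$. In between, the integrand is $O(1/t)$. It is asymptotic to $1/(2\pi\sigma^2t)$ except on two end intervals of logarithmic length $o(\log L)$. Hence
$$H_z=\big((\gamma-\beta')^++o(1)\big)\frac{\log L}{\pi\sigma^2}.$$
In the same way, $\int_0^\infty(q_t(0)-L^{-2})\,dt\sim\log L/(\pi\sigma^2)$.

After its first jump, the difference walk has a uniform second coordinate. So for $x$ in colony $z$,
$$\mathbb P_x(\text{at 0 at time }t)=e^{-2t}1_{\{x=0\}}+\frac{q_{2\nu t}(z)-e^{-2t}1_{\{z=0\}}}{2N}. \tag{4.2}$$
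Therefore $4N\nu G_x(2\nu/t')=H_z+2N\nu(1+o(1))1_{\{x=0\}}+O(1)$. By (1.2), this gives the estimate for $G_0$ and shows that $\mathbb E_xe^{-2\nu T/t'}\to(\gamma-\beta')^+/(\alpha+\gamma)$. The limit is unchanged if $t'$ is multiplied or divided by a factor that tends to infinity slowly enough. This yields the statement about $\mathbb P_x(T\le t'/2\nu)$.

Finally, $h=|V|\int_0^\infty\{\mathbb P_0(\text{at 0 at time }t)-1/|V|\}\,dt$ by the standard formula for mean hitting times, so (4.2) gives $h\sim h_L$. The bound on $t_{\rm mix}$ follows from (4.1). □

Next let $\Delta_t$ be the difference of the positions of two lineages with recombination probability $r$. Away from 0 it is the walk just considered. From 0 it jumps at rate $r$ according to $P^2(0,\cdot)$.

**LEMMA 4.2.** *If $\lambda G_0(\lambda)\le1/4$, then for any initial state,*
$$\int_0^\infty e^{-\lambda t}\,\mathbb P(\Delta_t=x)\,dt\le\begin{cases}5G_0(\lambda),&x\ne0,\\ 4G_0(\lambda)/r,&x=0.\end{cases}$$

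PROOF. The time before the first visit to 0 contributes at most $G_0$ when $x\ne0$, and nothing when $x=0$. So we may assume that $r>0$ and consider $\Delta_0=0$. Call the integral in this case $I(x)$.

The renewal equation gives $I(0)=1/(\lambda+r\chi)$, where
$$\chi=1-\sum_yP^2(0,y)\,\mathbb E_ye^{-\lambda T}=\frac{G_0-(P^2G)_0}{G_0}.$$
The resolvent equation is $G-PG=(1_{\{0\}}-\lambda G)/2$. Apply $I+P$, where $I$ here is the identity, and use $G_y\le G_0$. This gives $G_0-(P^2G)_0\ge(1-2\lambda G_0)/2\ge1/4$. Hence $I(0)\le4G_0/r$.

For $x\ne0$, the ratio $I(x)/I(0)$ is at most the expected time spent at $x$ per unit of time spent at 0, without discounting. That is the ratio of the values of the invariant measure at $x$ and at 0, which by Lemma 3.3 is at most $r(1+p_0)/2\le r$. So $I(x)\le4G_0$. □

PROOF OF THEOREM 2. By Lemma 4.1, $t_{\rm mix}/h\to0$, and we may take $\theta=L^2(\log L)^{1/2}/2\nu$. Fix a grid. For $s_k>u$, take any $t_k$ with $t_k/h\to s_k-u$. For $k=0$, and for $s_k<u$, define $\tilde\gamma_k$ by
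$$s_k=\log\frac{\alpha+\tilde\gamma_k}{\alpha+\beta},$$
so that $\tilde\gamma_0=\beta$.

*Choice of the early times.* Let $0<s_k<u$ and $\lambda=2\nu L^{-2\tilde\gamma_k}$. By Lemma 4.1,
$$\lambda G_0(\lambda)\le\frac{C\log L}{NL^{2\tilde\gamma_k}}\to0.$$
There are at most $CNL^{2\tilde\gamma_k}/(\log L)^2$ individuals within distance $L^{\tilde\gamma_k}/\log L$ of the origin. So Lemma 4.2 gives, for any two lineages,
$$\lambda\int_0^\infty e^{-\lambda t}\,\mathbb P\big(\Delta_t\ne0,\ |\Delta_t|\le L^{\tilde\gamma_k}/\log L\big)\,dt\le\frac{C}{\log L}.$$
If their loci are in different segments at time $s_k$, then some gap between them has $\gamma_c<\tilde\gamma_k$. Thus $Nr_{ab}L^{2\tilde\gamma_k}$ is at least a positive power of $L$, and Lemma 4.2 gives
$$\lambda\int_0^\infty e^{-\lambda t}\,\mathbb P(\Delta_t=0)\,dt\to0.$$
Summing over the finitely many pairs, we can choose $t_k\in[1/\lambda,2/\lambda]$ at which all of these probabilities tend to 0. This gives (C) at time $t_k$.

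Each lineage is a random walk and $\beta<\tilde\gamma_k$. By Chebyshev's inequality, all distances at time $t_k$ are at most $L^{\tilde\gamma_k}\log L$ with high probability. Thus, with probability tending to 1,
$$1+|x-y|=L^{\tilde\gamma_k+o(1)}\quad\text{for all distinct $x,y$ occupied at time $t_k$.} \tag{4.3}$$
By (1.2), this also holds for $k=0$. With these choices, $s_L(t_k)\to s_k$ for every $k$.

*Windows with $s_{k+1}<u$.* Here $2\nu w=L^{2\tilde\gamma_{k+1}+o(1)}$. For $x,y$ as in (4.3), Lemma 4.1 gives
$$\varphi_w(x,y)\to\frac{\tilde\gamma_{k+1}-\tilde\gamma_k}{\alpha+\tilde\gamma_{k+1}}=1-e^{-\delta_k}.$$

To bound $b_w(x,y)$ for $k\ge1$, fix $0<\gamma'<\tilde\gamma_k$. Run walk 1 from $x$ and walks 2 and 3 from $y$. By Lemma 4.1, with probability tending to 1, walks 1 and 2 do not meet before time $L^{2\gamma'}/2\nu$. Walk 3 is independent of them. By (4.1), at any later time its chance of being within $L^{\gamma'}/\log L$ of a given point is $O((\log L)^{-2})$. From a greater distance, Lemma 4.1 bounds its chance of meeting walk 1 within time $w$ by
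$$\frac{\tilde\gamma_{k+1}-\gamma'}{\alpha+\tilde\gamma_{k+1}}+o(1).$$
Apply the strong Markov property at the meeting time of walks 1 and 2, use the symmetry between walks 2 and 3, and let $\gamma'\uparrow\tilde\gamma_k$. We obtain $\limsup b_w(x,y)\le2\delta^2$. This proves (B).

For (A), translation invariance gives $\psi_t(z)=\bar\varphi_t$. Also,
$$\bar\varphi_w\le e\,|V|^{-1}\sum_x\mathbb E_xe^{-T/w}=\frac{ew}{|V|\,G_0(1/w)}.$$
By Lemmas 3.2 and 4.1, for $t\le w$,
$$f_t(z)\le\frac{e\,r_{ab}\,w}{G_0(1/w)}\le\frac{CNr_{ab}L^{2\tilde\gamma_{k+1}}}{\log L}.$$
If $a$ and $b$ are in the same segment at time $s_{k+1}$, then every gap between them has $\gamma_c>\tilde\gamma_{k+1}$. The right side therefore tends to 0, which proves (A).

*The window with $s_k\le u<s_{k+1}$.* This window is exceptional, and $w/h\to s_{k+1}-u\le\delta$. Condition (A) follows from Lemma 3.4(iii). For $x,y$ as in (4.3), Lemma 4.1 gives
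$$\varphi_\theta(x,y)\to\frac{1-\tilde\gamma_k}{\alpha+1}=1-e^{-(u-s_k)}\le\delta.$$
So (B) follows from (3.4).

*Windows with $s_k>u$.* Lemmas 3.5 and 3.6 allow arbitrary starting points. Hence (C) holds at every $t_k$ with $s_k>u$, and (A) and (B) follow exactly as in the proof of Theorem 1.

All the hypotheses of Lemma 3.1 hold, and the proof is complete. □

**5. Proof of Theorem 3.** On the torus, $T^v_{ij}/h_L=(s_L(T^v_{ij})-u)^++o(1)$ and $h\sim h_L$. So in both settings the finite-dimensional distributions converge by Theorems 1 and 2. The proofs of those theorems give slightly more. Any finite set of times greater than $u$ can be included in arbitrarily fine grids. Hence, for finitely many loci, the partitions of the lineages at times $s'h$, with $s'>0$, converge jointly to the states of the limit process at times $u+s'$.

It remains to prove tightness. We do this by showing that a fixed mesh of loci detects almost all of the breakpoints on the chromosome.

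Fix $S$ and $\delta=S/K\le1$, and now let $t_k=k\delta h$. Say that positions $v$ and $v'$ *disagree* if, for some $i\le n$ and $1\le k\le K$, the lineages $(i,v)$ and $(i,v')$ are apart at time $t_k$. A *junction* is a position at which the ancestor of some $x_i$ at some $t_k$ changes as a function of $v$. Let $J$ be the number of junctions. Divide $[0,1]$ into $M$ equal intervals, and let $J_M$ be the number of them whose endpoints disagree. Each such interval contains a junction, and for fixed $L$, $J_M\to J$ almost surely as $M\to\infty$. Put
$$\mathcal I=\int_u^{u+S}\mathbb E_nD_s\,ds\le nS.$$

**LEMMA 5.1.** *We have*
$$\limsup_{L\to\infty}\mathbb EJ\le\frac\rho2(\mathcal I+n\delta),\qquad \liminf_{M\to\infty}\liminf_{L\to\infty}\mathbb EJ_M\ge\frac\rho2e^{-\delta}\mathcal I.$$

PROOF. Two positions at distance $1/M$ have recombination probability at most $R/M$. Let $n_k$ be the number of ancestors of the sample at the first position at time $t_k$. Decompose according to the first $k$ for which there is a disagreement at time $t_{k+1}$. By Lemma 3.4(ii),
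$$\mathbb P(\text{disagree})\le\frac{\rho(R)}{2M}(\delta+o(1))\sum_{k=0}^{K-1}\mathbb En_k,$$
where the $o(1)$ does not depend on $M$. Multiply by $M$ and use Fatou's lemma to bound $\mathbb EJ$. Since $n_0\le n$, and $\mathbb En_k\to\mathbb E_nD_{u+k\delta}$ for $k\ge1$, and $D_s$ is nonincreasing, the first assertion follows.

For the second, fix $M$. The probability of disagreement converges to the corresponding probability for the two-locus limit process with parameter $\rho/M$. In that process, the first split occurs at rate $\rho D_s/2M$ at times $s>u$. Two or more splits occur by time $u+S$ with probability $O(M^{-2})$. In the absence of further splits, the blocks containing the two halves merge at rate 1, so they are still apart at the next grid time with probability at least $e^{-\delta}$. The limiting probability of disagreement is therefore at least
$$\frac{\rho}{2M}e^{-\delta}\mathcal I-O(M^{-2}).$$
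Multiplying by $M$ completes the proof. □

PROOF OF THEOREM 3. By Lemma 5.1, we can fix $M$ so that
$$\limsup_{L\to\infty}\mathbb E(J-J_M)\le C\delta,$$
where $C$ depends only on $n$, $S$ and $\rho$. If one of the $M$ intervals contains two junctions, then $J-J_M\ge1$. So this has probability at most $C\delta+o(1)$.

Junctions have constant intensity along the chromosome, and $\mathbb EJ$ is bounded. We can therefore choose $\varepsilon>0$ so that, except with probability $\delta+o(1)$, no junction lies within $\varepsilon$ of an endpoint of any of the $M$ intervals. Outside these two events, the junctions are more than $\varepsilon$ from each other and from 0 and 1.

Between successive junctions, none of the events $\{T^v_{ij}\le t_k\}$ changes with $v$. Hence each $(T^v_{ij}/h)\wedge S$ varies there by at most $\delta$. Since $\delta$ can be taken arbitrarily small, the processes truncated at $S$ are tight [see Billingsley (1999), Theorem 13.2]. They converge to the truncated limit, because the finite-dimensional distributions do.

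Finally, the supremum is a continuous functional on the Skorokhod space, and $\sup_v\tau^v_{ij}<\infty$ almost surely. Letting $S\to\infty$ removes the truncation. □
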